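\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\nn}{\nonumber}
\newcommand{\dg}{^\dagger}
\newcommand{\Tr}{\text{Tr}}

\begin{document}

\title{Producing pure single photons from superposition states with optimal
probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear optics with feedforward can convert one state
$\alpha\ket0+\beta\ket1$ to a pure single photon with probability
approaching $1-\sqrt{1-|\beta|^4}$, and no scheme does better. For small
$|\beta|$ this yield per input is optimal to leading order even when
arbitrarily many inputs are processed jointly.
\end{abstract}


\maketitle

Linear optical quantum computers \cite{KLM} consume single photons, so it is
natural to ask which other states can be turned into them. Linear optics
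cannot purify an incoherent mixture of zero and one photons \cite{BL}, but it
can remove the vacuum from a pure superposition $\alpha\ket0+\beta\ket1$.
With $p=|\beta|^2$, the scheme of Ref.\ \cite{NJP} uses three such states and
succeeds with probability $16p^3/81$. Berry \cite{Berry} obtained $p^2/4$ with
two, which becomes $p^2/2$ if his last step is replaced by adaptive photon
subtraction \cite{Cals,Svarc}. Berry, Lvovsky and Sanders \cite{BLS1,BLS2}
showed that one input suffices when homodyne detection or coherent states are
available. Their optimality results concern which conversions are possible,
rather than the probability of success. In the other direction, the variance
monotone of Yadin {\it et al.}\ \cite{Yadin} limits the mean yield to $p^2$
photons per input.

Here I show that the optimal probability for one input is exactly
$1-\sqrt{1-p^2}$. The scheme uses beam splitters, displacements, photon
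counting and a switch. With one input it outperforms every scheme that uses
two copies with beam splitters and photon counting alone, even with
feedforward. With two inputs its probability approaches $p^2$, four times that
of Ref.\ \cite{Berry}. I then show that for any number of inputs the optimal
yield per input is $p^2/2+O(p^3)$, which halves the bound from
Ref.\ \cite{Yadin} at small $p$.

\begin{figure}
\setlength{\unitlength}{1pt}
\begin{picture}(220,85)
\put(0,67){$\ket{\psi}$}
\put(18,70){\vector(1,0){180}}
\put(202,67){$\ket1$}
\multiput(42,78)(55,0){3}{\line(1,-1){16}}
\multiput(50,70)(55,0){3}{\line(0,-1){22}}
\multiput(28,32)(55,0){3}{\framebox(44,16){$D(-\sqrt\mu)$}}
\multiput(50,32)(55,0){3}{\vector(0,-1){18}}
\put(53,75){$r_1$}\put(108,75){$r_2$}\put(163,75){$r_3$}
\put(47,3){0}\put(102,3){0}\put(157,3){1}
\end{picture}
\caption{A run that succeeds at the third stage. The signal is switched out
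at the first nonzero count.}
\label{fig}
\end{figure}

Let the input be $\ket\psi=\alpha\ket0+\beta\ket1$ with $0<p<1$. After a phase
shift we may take $\alpha,\beta>0$. Each stage of the scheme
(Fig.\ \ref{fig}) taps the signal at a beam splitter, displaces the tapped
light, and counts its photons. Tapping until the first count is the adaptive
absorption of Ref.\ \cite{Cals}, and steering the conditional state with a
displacement is also a known technique \cite{FGC,KW}. The task is to choose
the parameters so that every single count leaves exactly $\ket1$.

The displacement $D(\gamma)=\exp(\gamma a\dg-\gamma^*a)$ satisfies
$D(\gamma)\ket1=(a\dg-\gamma^*)\ket\gamma$, where $\ket\gamma$ is a coherent
state. For $\gamma\ne0$ this gives
\begin{equation}
\bra nD(\gamma)\ket1=\frac{n-|\gamma|^2}{\gamma}\,\langle n\ket\gamma .
\label{disp}
\end{equation}
Take $\gamma=-\sqrt\mu$ at every stage, with $0<\mu<1$. If the state
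$u\ket0+v\ket1$ meets a beam splitter with reflection and transmission
amplitudes $r$ and $t$, a count of $n$ leaves the unnormalized state
\begin{equation}
\langle n\ket\gamma\left[\left(u-vr\,\frac{n-\mu}{\sqrt\mu}\right)\ket0
+vt\ket1\right].
\end{equation}
Choose $vr=\sqrt\mu\,u/(1-\mu)$. Then $n=1$ leaves a pure single photon, with
squared norm $\mu e^{-\mu}v^2t^2$, and we stop. For $n\ge2$ we declare
failure. For $n=0$ the state is
\begin{equation}
e^{-\mu/2}\left[\frac{u}{1-\mu}\ket0+vt\ket1\right],
\end{equation}
and it passes to the next stage.

After $k$ zero counts the state is therefore
$e^{-k\mu/2}(u_k\ket0+v_k\ket1)$, where $u_k=\alpha(1-\mu)^{-k}$ and
$v_k^2=v_{k-1}^2-\mu u_k^2$. Summing the geometric series gives
\begin{equation}
v_k^2=p-(1-p)\,\frac{(1-\mu)^{-2k}-1}{2-\mu}.
\label{vk}
\end{equation}
The reflectivities $r_k^2=\mu u_k^2/v_{k-1}^2$ can be set in advance, and are
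less than one as long as Eq.\ \eqref{vk} is positive. With $K$ such stages the
probability of success is
\begin{equation}
P=\sum_{k=1}^K\mu e^{-k\mu}v_k^2 .
\label{sum}
\end{equation}

Now use all the allowed stages and let $\mu\to0$. Put $s=k\mu$, and define $S$
by $e^{2S}=(1+p)/(1-p)$. Since $(1-\mu)^{-2k}\ge e^{2s}$, only $s<S$
contributes, and on this interval $(1-\mu)^{-2k}\to e^{2s}$ uniformly. Hence
Eq.\ \eqref{sum} converges, as a Riemann sum, to
\begin{align}
P_{\text{opt}}&=\frac12\int_0^S\left[(1+p)e^{-s}-(1-p)e^{s}\right]ds \nn\\
&=1-\sqrt{1-p^2}.
\label{opt}
\end{align}
The limit concerns only the probability, as the heralded state is exactly
$\ket1$ for every $\mu$. Note that $P_{\text{opt}}>p^2/2$, and that
$P_{\text{opt}}\to1$ as $p\to1$.

To show that Eq.\ \eqref{opt} is optimal, I allow the general schemes of
Ref.\ \cite{Yadin}. In each round one may add modes in coherent states, apply
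any interferometer and displacements, and make an {\it arbitrary} destructive
measurement on some of the modes. Discarding modes is a measurement with one
outcome. Every choice, including that of the output mode, may depend on
earlier outcomes and on classical randomness. It is enough to treat finitely
many rounds, since the probability of eventual success is the limit of the
probability of success by a given round. For continuous outcomes the sums
below are integrals.

Suppose that, up to a displacement, one mode holds an unnormalized state
$\rho$ with at most one photon, and all modes orthogonal to it are empty. This
holds initially, and is preserved by coherent ancillas, interferometers and
displacements. As in Refs.\ \cite{BLS1,BLS2}, a measurement then involves only
one effective beam splitter. Write the occupied mode as $tb_1\dg+rb_2\dg$,
with $t,r\ge0$, where $b_1$ and $b_2$ are normalized combinations of the
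retained and the measured modes, respectively. The displacement of the
measured modes can be absorbed into the measurement. Up to the remaining
displacement, outcome $m$ leaves an unnormalized state $\rho_m$ in $b_1$ and
vacuum elsewhere. These states sum to the reduced state
\begin{equation}
\sum_m\rho_m=\rho'=\begin{pmatrix}\rho_{00}+r^2\rho_{11}&t\rho_{01}\\
t\rho_{10}&t^2\rho_{11}\end{pmatrix}.
\label{loss}
\end{equation}
Each $\rho_m$ is positive, so it also has at most one photon. The assumed form
thus persists throughout the scheme.

The quantity that controls the failure probability is
\begin{equation}
F(\rho)=\sqrt{\rho_{00}^2+2|\rho_{01}|^2}.
\end{equation}
From Eq.\ \eqref{loss},
\begin{equation}
F(\rho')^2-F(\rho)^2=2r^2\det\rho+r^4\rho_{11}^2\ge0 .
\end{equation}
In addition $F$ obeys the triangle inequality, so
\begin{equation}
\sum_mF(\rho_m)\ge F(\rho')\ge F(\rho).
\end{equation}
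The sum of $F$ over all branches of the scheme therefore never falls below its
initial value, which is $[(1-p)^2+2p(1-p)]^{1/2}=\sqrt{1-p^2}$.

At the end of a successful branch only the output mode remains, and
$D(\gamma)\rho D\dg(\gamma)\propto\ket1\bra1$ for some $\gamma$. By
Eq.\ \eqref{disp}, a nonzero displacement of $\ket1$ has multiphoton terms.
Hence $\gamma=0$, and $F(\rho)=0$. On any other branch
$|\rho_{01}|^2\le\rho_{00}\rho_{11}$ gives $F(\rho)\le\Tr\,\rho$, which is the
probability of that branch. It follows that
\begin{equation}
1-P\ge\sqrt{1-p^2},
\end{equation}
so no scheme with one input exceeds Eq.\ \eqref{opt}.

Feedforward is necessary to reach this value. If the interferometer,
displacements and output mode are fixed in advance, success with probability
$P>0$ again requires $\gamma=0$, and then $\rho'-P\ket1\bra1\ge0$. With
$y=\rho'_{00}$ this implies
\begin{equation}
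P\le\frac{\det\rho'}{y}=\frac{(y-\alpha^2)(1-y)}{y}\le(1-\alpha)^2 .
\label{fixed}
\end{equation}
This bound is $p^2/4+O(p^3)$. It lies below $P_{\text{opt}}$ by
$\alpha(2-\sqrt{1-p}-\sqrt{1+p})$, which is positive for all $0<p<1$.

Nor can a second copy of $\ket\psi$ replace the displacements. Allow vacuum
ancillas, interferometers, photon counting and feedforward. In terms of
$a_\pm=(a_1\pm a_2)/\sqrt2$, the input is
\begin{equation}
\left[\alpha^2+\sqrt2\alpha\beta a_+\dg+\tfrac12\beta^2(a_+\dg)^2
-\tfrac12\beta^2(a_-\dg)^2\right]\ket{00}.
\label{two}
\end{equation}
We may count the photons in all modes but the output, because further
conditioning does not alter a pure output. A total count of zero leaves a
vacuum term, and a total of two leaves only vacuum. A record $m$ with a total
of one has a Kraus operator $E_m=A(c_1a_1+c_2a_2)$, as is seen by commuting the
detector's annihilation operator back to the input. Here $A$ conserves photon
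number and maps vacuum to vacuum. Success requires the vacuum amplitude
$\alpha\beta(c_1+c_2)$ to vanish, so $E_m\propto Aa_-$. This annihilates all
but the last term of Eq.\ \eqref{two}, whose squared norm is $p^2/2$. Since
$\sum_mE_m\dg E_m\le I$, we obtain $P\le p^2/2<P_{\text{opt}}$.

In contrast, apply the present scheme to each of two inputs, with
single-photon probabilities $p_1$ and $p_2$. The probability of obtaining at
least one pure photon approaches
\begin{equation}
1-\sqrt{(1-p_1^2)(1-p_2^2)}\ge p_1p_2 ,
\end{equation}
with equality for $p_1=p_2$. The inequality follows from
$(1-p_1p_2)^2-(1-p_1^2)(1-p_2^2)=(p_1-p_2)^2$. The scheme of
Ref.\ \cite{Berry} gives at most $p_1p_2/4$. For $p_1=p_2=1/2$ the probability
rises from $1/16$ to $1/4$, and one input alone gives
$1-\sqrt3/2\approx0.134$.

It remains to ask how much is gained by processing $N$ copies of $\ket\psi$
jointly. Suppose that a general scheme heralds $\ket1^{\otimes M}$, where $M$
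may depend on the outcomes. Let $Y_N$ be the supremum of the mean of $M/N$ over
all schemes. I will show that, for every $N$,
\begin{equation}
1-\sqrt{1-p^2}\le Y_N\le\frac{p^2}{2}\,\frac{(1+2p)^2}{1+p}.
\label{rate}
\end{equation}
The lower bound comes from processing the inputs separately.

For the upper bound, let $V$ be the covariance matrix of the quadratures
$a_j+a_j\dg$ and $i(a_j\dg-a_j)$, so that coherent states have $V=I$. Every
state, Gaussian or not, obeys the uncertainty relation $V+i\Omega\ge0$, where
$\Omega$ is the symplectic form \cite{Simon}. In particular $V>0$. Writing the
relation in real form and taking a Schur complement gives
\begin{equation}
\begin{pmatrix}V&\Omega^T\\ \Omega&V\end{pmatrix}\ge0,\qquad
V\ge\Omega V^{-1}\Omega^T .
\label{unc}
\end{equation}
Fix $w\ge1$ and define
\begin{equation}
\Phi(V)=\Tr\,\phi(V),\quad
\phi(x)=\int_1^x\left[1+\frac1{\min(z,w)}\right]dz .
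\end{equation}
The first term of the integrand alone gives the total variance used in
Ref.\ \cite{Yadin}. The function $\phi$ is increasing, concave and
continuously differentiable for $x>0$. It also satisfies
\begin{equation}
(x-1)\phi'(x)\ge x-1/x .
\label{phi}
\end{equation}
Indeed, equality holds for $x\le w$, while for $x>w$ we have $x-1>0$ and
$\phi'(x)>1+1/x$.

No step of a scheme can increase the mean of $\Phi$. Displacements leave $V$
unchanged, interferometers conjugate it by an orthogonal matrix, and coherent
ancillas contribute $\phi(1)=0$. For a measurement, let $\Pi$ project onto the
quadratures of the measured modes, and let $V_R$ be the covariance matrix of
the retained modes. Attenuating the measured modes with transmission amplitude
$t$ would give the physical covariance matrix
\begin{equation}
V_t=I+L(V-I)L,\qquad L=I-(1-t)\Pi .
\end{equation}
It satisfies $t\,dV_t/dt=\Pi(V_t-I)+(V_t-I)\Pi$, and therefore
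\begin{align}
t\frac{d}{dt}\Phi(V_t)&=2\,\Tr[\Pi(V_t-I)\phi'(V_t)] \nn\\
&\ge2\,\Tr[\Pi(V_t-V_t^{-1})] \nn\\
&=2\,\Tr[\Pi(V_t-\Omega V_t^{-1}\Omega^T)]\ge0 .
\end{align}
Here I have used Eq.\ \eqref{phi}, then $\Omega^T\Pi\Omega=\Pi$, and then
Eq.\ \eqref{unc}. As $V_1=V$ and $V_0=V_R\oplus I$, we find
$\Phi(V_R)\le\Phi(V)$.

Now let outcome $m$ have probability $q_m$ and leave the retained modes with
covariance matrix $V^{(m)}$. The conditional states average to the reduced
state. Thus $V_R-\sum_mq_mV^{(m)}$ is the covariance matrix of the conditional
means, and is positive semidefinite. The trace of an increasing concave
function of a positive matrix is increasing and concave in that matrix
\cite{Carlen}, so
\begin{equation}
\sum_mq_m\Phi(V^{(m)})\le\Phi\Big(\sum_mq_mV^{(m)}\Big)\le\Phi(V_R)\le\Phi(V),
\end{equation}
as claimed.

The covariance matrix of $\ket\psi$ has eigenvalues $1+2p$ and $1-2p+4p^2$.
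Take $w=1+2p$, the larger of the two, so that $\phi(x)=x-1+\ln x$ at both. The
$N$ inputs then have
\begin{equation}
\Phi_{\text{in}}=N[4p^2+\ln(1+8p^3)]\le4Np^2(1+2p).
\end{equation}
The output $\ket1^{\otimes M}$ has $2M$ eigenvalues equal to 3. Since
$\phi'\ge1+1/w$,
\begin{equation}
\Phi_{\text{out}}=2M\phi(3)\ge8M\,\frac{1+p}{1+2p}.
\end{equation}
The mean of $\Phi_{\text{out}}$ is at most $\Phi_{\text{in}}$, which proves
Eq.\ \eqref{rate}. The upper bound improves on $p^2$ for
$p<(\sqrt5-1)/4\approx0.31$. The two sides of Eq.\ \eqref{rate} differ by a
factor of at most $1+4p$, however many inputs are used.

This upper bound does not depend on the output being exact. In
$\ket1^{\otimes M}$ every normalized quadrature has mean zero, variance 3 and
fourth moment at most 27. For two independent samples $X$ and $X'$, the
variable $(X-X')^2/2$ thus has mean 3 and second moment at most 27. Changing
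the state by trace distance $\epsilon$ changes the distribution of $(X,X')$ by
at most $2\epsilon$ in total variation. By the Cauchy--Schwarz inequality the
variance falls by at most $\sqrt{54\epsilon}$, so
$V\ge(3-\sqrt{54\epsilon})I$. Accepting such outputs, with $\epsilon<1/16$,
therefore multiplies the upper bound by at most $1/(1-4\sqrt\epsilon)$,
independently of $M$. Hence it also bounds the asymptotic conversion rate with
vanishing error \cite{Ferrari}.

These results settle the problem for one input at every $p$, and for any
number of inputs to leading order in $p$. I have not determined the exact
optimum over general schemes for $N\ge2$. The scheme assumes ideal photon
counting and displacements, and unlike that of Ref.\ \cite{Berry} it needs a
phase reference and a fast switch. Few stages are required to see the
advantage, however. Taking $\mu=p/(K+1)$ in Eq.\ \eqref{sum} gives
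$P=Kp^2/[2(K+1)]+O(p^3)$. For weak inputs, two stages and one input thus give
about $p^2/3$, which exceeds both Eq.\ \eqref{fixed} and the two-input value
$p^2/4$. Two-stage photon subtraction with real-time switching has already
been demonstrated in a proof-of-principle experiment \cite{Svarc}.

\begin{thebibliography}{99}
\bibitem{KLM} E. Knill, R. Laflamme, and G. J. Milburn, Nature {\bf 409}, 46
(2001).
\bibitem{BL} D. W. Berry and A. I. Lvovsky, Phys. Rev. Lett. {\bf 105}, 203601
(2010).
\bibitem{NJP} D. W. Berry, S. Scheel, C. R. Myers, B. C. Sanders,
P. L. Knight, and R. Laflamme, New J. Phys. {\bf 6}, 93 (2004).
\bibitem{Berry} D. W. Berry, arXiv:quant-ph/0409017 (2004).
\bibitem{Cals} J. Calsamiglia, S. M. Barnett, N. L\"utkenhaus, and
K.-A. Suominen, Phys. Rev. A {\bf 64}, 043814 (2001).
\bibitem{Svarc} V. \v{S}varc, J. Hlou\v{s}ek, M. Nov\'akov\'a,
J. Fiur\'a\v{s}ek, and M. Je\v{z}ek, Opt. Express {\bf 28}, 11634 (2020).
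\bibitem{BLS1} D. W. Berry, A. I. Lvovsky, and B. C. Sanders, Opt. Lett.
{\bf 31}, 107 (2006).
\bibitem{BLS2} D. W. Berry, A. I. Lvovsky, and B. C. Sanders, J. Opt. Soc. Am.
B {\bf 24}, 189 (2007).
\bibitem{Yadin} B. Yadin, F. C. Binder, J. Thompson, V. Narasimhachar, M. Gu,
and M. S. Kim, Phys. Rev. X {\bf 8}, 041038 (2018). By their Theorem 2(b),
$\Tr(V-I)$ cannot increase on average. It equals $4p^2$ for $\ket\psi$ and 4
for $\ket1$.
\bibitem{FGC} J. Fiur\'a\v{s}ek, R. Garc\'ia-Patr\'on, and N. J. Cerf, Phys.
Rev. A {\bf 72}, 033822 (2005).
\bibitem{KW} R. I. Karasik and H. M. Wiseman, Phys. Rev. Lett. {\bf 106},
020406 (2011).
\bibitem{Simon} R. Simon, N. Mukunda, and B. Dutta, Phys. Rev. A {\bf 49},
1567 (1994).
\bibitem{Carlen} E. A. Carlen, Contemp. Math. {\bf 529}, 73 (2010).
\bibitem{Ferrari} G. Ferrari, L. Lami, T. Theurer, and M. B. Plenio,
arXiv:2010.00044 (2020).
\end{thebibliography}

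\end{document}
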